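# An elementary proof of Powell's finiteness theorems for unstable algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell proved that an unstable algebra $K$ is finitely generated over the Steenrod algebra up to nilpotents if and only if the presheaf $V\mapsto\operatorname{Hom}(K,H^*BV)$ is finite. He also gave criteria for algebras of finite transcendence degree and for Hopf algebras. We prove all three theorems, at every prime, from Milnor's description of the Steenrod algebra and elementary algebra.

## 1. Statements

Let $\mathbb F=\mathbb F_p$, and let $\mathcal A$ be the mod $p$ Steenrod algebra. A *presheaf* is a contravariant functor on finite-dimensional $\mathbb F$-vector spaces. Write $H^*V=H^*(BV;\mathbb F)$. For an unstable algebra $K$, let $\mathfrak gK(V)$ be the set of unstable algebra maps $K\to H^*V$.

We use the notions of [P1].

* A presheaf of sets is *finite* if it embeds in a presheaf of $\mathbb F$-vector spaces of finite length.
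* $K$ is *$\mathcal A$-finitely generated up to nilpotents* if finitely many homogeneous elements generate an unstable subalgebra $L$ such that each $x\in K$ has a power $x^{p^m}\in L$. It suffices to check this for homogeneous $x$.
* A nonempty presheaf $X$ of finite sets has *growth function* $\gamma_X(t)=\log_p|X(\mathbb F^t)|$.
* A presheaf of groups $G$ is *polynomial of degree $\le d$* if the restriction map
$$G(V_0\oplus\dots\oplus V_d)\longrightarrow\prod_{j=0}^d G\Big(\bigoplus_{i\ne j}V_i\Big)$$
is always injective. Its kernel is the $(d+1)$-st cross-effect [BP].

We add one definition. A presheaf $X$ is **$d$-detected** if elements of $X(V)$ are determined by their pullbacks along all linear maps $\mathbb F^d\to V$. Equivalently, they are determined by their restrictions to subspaces of dimension at most $d$.

**Theorem A.** *For an unstable algebra $K$, the following are equivalent.*

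* (a) *$K$ is $\mathcal A$-finitely generated up to nilpotents.*
* (b) *$\mathfrak gK$ is finite.*
* (c) *$\mathfrak gK$ takes values in finite sets and is $d$-detected for some $d$.*

**Theorem B.** *An unstable algebra $K$ of finite transcendence degree is $\mathcal A$-finitely generated up to nilpotents if and only if $\mathfrak gK$ takes values in finite sets.*

**Theorem C.** *For a connected unstable Hopf algebra $H$, not necessarily cocommutative, the following are equivalent.*

1. *$H$ is $\mathcal A$-finitely generated up to nilpotents.*
2. *$\mathfrak gH$ is finite.*
3. *$\mathfrak gH$ takes values in finite $p$-groups and is polynomial.*
4. *$\mathfrak gH$ takes values in finite sets, and $\gamma_{\mathfrak gH}(t)=O(t^d)$ for some $d$.*

### Previous proofs

The equivalence (a)⇔(b), Theorem B and Theorem C are Theorems 1, 2 and 3 of Powell [P1].

His proof of (a)⇔(b) combines Kuhn's embedding theorem [Ku] with the Henn–Lannes–Schwartz reconstruction of an unstable algebra from its presheaf [HLS]. The latter rests on Lannes' $T$-functor [La]. A remark in [P1] records a shorter route, due to a referee. It quotes the corresponding finiteness theorem for unstable modules, and so relies on the same theory.

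For Theorem B, Powell also uses the classification in [HLS] by $\operatorname{End}(\mathbb F^d)$-sets and a rank filtration. For Theorem C he uses the primitive filtration, the Frattini series, exactness of cross-effects, a filtration of group rings, and an induction over extensions of Hopf algebras. I know of no other proofs.

### What is new

The first simplification is condition (c). It reduces finite generation to separating the points of a single finite set. In Theorem B we verify it by finding roots of one polynomial, and in Theorem C by counting. Together with the following statement, this gives all three theorems (§§2–3).

**Proposition.** *Let $L\subset K$ be an unstable subalgebra. Suppose that, for every $V$, the set $\mathfrak gK(V)$ is finite and $\mathfrak gK(V)\to\mathfrak gL(V)$ is injective. Then each $x\in K$ has a power $x^{p^m}\in L$.*

This is a case of [HLS, Corollary II.1.4], which is among the results quoted in [P1]. The second simplification is a direct proof of it (§4). Consequently we use no $T$-functor, injectivity of $H^*V$, localization, embedding theorem or structure theory of Hopf algebras. The one quoted fact about the Steenrod algebra is Milnor's formula, stated in §4.1.

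Several ingredients have classical sources. Lemma 1 is standard, and Lemma 2 adapts the usual cross-effect count to groups. The use of the total Steenrod power in Theorem B follows ideas of Serre [Se] and Adams–Wilkerson [AW]. In §4, the choice $V^*=\mathbb F_q$ comes from Campbell–Selick [CS], and the passage to degrees $nq^N$ is suggested by Carlsson's modules [Ca].

## 2. Two lemmas

Let $k$ be an algebraic closure of $\mathbb F$. For $p$ odd, $H^*\mathbb F$ is generated by an exterior class $\alpha$ of degree 1 and the polynomial class $u=\beta\alpha$. For $p=2$, it is generated by a polynomial class $u$ of degree 1; we then omit $\alpha$ and read $P$ as $Sq$.

Pulling back along a basis $w_1,\dots,w_s$ of $V^*$ gives generators $\alpha_j,u_j$ of $H^*V$. Put $S=\mathbb F[u_1,\dots,u_s]$. Steenrod operations act $k$-linearly on $k\otimes H^*V$.

**Lemma 1.** *Every nonzero graded $\mathcal A$-submodule of $k\otimes H^*V$ contains a nonzero homogeneous element of $k\otimes S$.*

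*Proof.* We may assume $p$ is odd. The Milnor derivations are $Q_i=\sum_j u_j^{p^i}\,\partial/\partial\alpha_j$. They lower exterior degree, so the submodule contains a nonzero homogeneous $h$ killed by all of them. The matrix $(u_j^{p^i})_{0\le i<s,\,1\le j\le s}$ has nonzero determinant, since the monomials in its expansion are distinct. Hence $\partial h/\partial\alpha_j=0$ for all $j$. ∎

**Lemma 2.** *Let $G$ be a presheaf of finite groups.*

* (i) *If $\gamma_G(t)=O(t^d)$, then $G$ is polynomial of degree $\le d$.*
* (ii) *If $G$ is polynomial of degree $\le d$, then $G$ is $d$-detected.*
* (iii) *If $G$ is a presheaf of $\mathbb F$-vector spaces and $\gamma_G(t)=O(t^d)$, then $G$ has finite length.*

*Proof.* (i) Let $W=V_0\oplus\dots\oplus V_d$. Suppose that $x\ne1$ in $G(W)$ restricts to $1$ whenever a summand is omitted. For $I=(i_0,\dots,i_d)\in\{1,\dots,t\}^{d+1}$, let $\iota_I:W\to W^t$ put $V_j$ in the $i_j$-th copy of $W$. Let $\pi_I:W^t\to W$ be the corresponding projection, and set $x_I=\pi_I^*x$.

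The map $\pi_I\iota_{I'}$ is the identity if $I=I'$. Otherwise its image omits a summand. Thus $\iota_{I'}^*x_I$ equals $x$ if $I=I'$, and $1$ otherwise.

Order the indices $I$. The ordered products of the $x_I$ over different sets of indices are then distinct, because the homomorphisms $\iota_{I'}^*$ recover the set. So $|G(W^t)|\ge2^{t^{d+1}}$, contradicting the growth bound.

(ii) If $\dim V>d$, write $V$ as a direct sum of $d+1$ nonzero subspaces. This shows that elements of $G(V)$ are determined on proper subspaces. Induct on $\dim V$.

(iii) Every subquotient of $G$ satisfies the same growth bound, so is $d$-detected. A nonzero subquotient is therefore nonzero on $\mathbb F^d$. The length of $G$ is at most $\dim G(\mathbb F^d)$. ∎

## 3. Proofs of the theorems

### Theorem A

**(a)⇒(b).** Let $x_1,\dots,x_r$ generate $L$ as in the definition. Consider the natural map
$$\mathfrak gK(V)\longrightarrow\bigoplus_i H^{|x_i|}V,\qquad \varphi\longmapsto(\varphi(x_i))_i.\tag{1}$$
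If $\varphi$ and $\psi$ have the same image, they agree on $L$. Then $\varphi(x)-\psi(x)$ is nilpotent for every homogeneous $x\in K$. The image of $\varphi-\psi$ is an $\mathcal A$-submodule, so it is zero by Lemma 1. Thus (1) is injective. Since $\dim H^n(\mathbb F^t)=O(t^n)$, its target has finite length by Lemma 2(iii).

**(b)⇒(c).** Condition (c) passes to subpresheaves. It therefore suffices to check it for a presheaf $F$ of vector spaces of finite length.

A simple presheaf is generated by any nonzero element, so is a quotient of some $\mathbb F[\operatorname{Hom}(-,W)]$. Hence $F$ has finite values.

Let $N_d(V)\subset F(V)$ consist of the elements killed by pullback along every map $\mathbb F^d\to V$. The $N_d$ form a descending chain of subpresheaves, which must stabilize. Since $N_d(V)=0$ for $d\ge\dim V$, it stabilizes at zero. So $F$ is $d$-detected for some $d$.

**(c)⇒(a).** For each pair of distinct maps in the finite set $\mathfrak gK(\mathbb F^d)$, choose a homogeneous element of $K$ on which they differ. Let $L$ be the unstable subalgebra generated by these elements.

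If $\varphi,\psi\in\mathfrak gK(V)$ agree on $L$, their pullbacks along any map $\mathbb F^d\to V$ agree on $L$, and are therefore equal. By detection, $\varphi=\psi$. Now apply the Proposition. ∎

### Theorem B

Let $K$ have transcendence degree $d$. By Theorem A, it suffices to show that $\mathfrak gK$ is $2d$-detected.

Take $\varphi\ne\psi$ in $\mathfrak gK(V)$, and replace $V$ by a minimal subspace on which they differ. We must show that $s=\dim V$ is at most $2d$. By Lemma 1, some $h=\varphi(x)-\psi(x)$ is a nonzero element of $S$. By minimality, $h$ restricts to zero on every hyperplane. So each $u_j$ divides $h$.

Let $\pi:H^*V\to S$ set the $\alpha_j$ to zero, and let $B\subset S$ be the subring generated by $\pi\varphi(K)$ and $\pi\psi(K)$. Then $B$ has transcendence degree at most $2d$. The polynomial
$$\sum_i P^i(h)\,T^i=h(u_1+Tu_1^p,\dots,u_s+Tu_s^p)$$
has nonzero constant term. Its coefficients $\pi\varphi(P^ix)-\pi\psi(P^ix)$ lie in $B$. Since $u_j$ divides $h$, it vanishes at $T=-u_j^{1-p}$. Thus every $u_j$ is algebraic over the fraction field of $B$, and $s\le2d$. ∎

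### Theorem C

Convolution makes $G=\mathfrak gH$ a presheaf of groups. Theorem A gives 1⇔2, and the embedding (1) gives 1⇒4. Lemma 2(ii) and Theorem A give 3⇒1.

For 4⇒3, Lemma 2(i) shows that $G$ is polynomial. It remains to see that the finite group $G(V)$ is a $p$-group. Let $\varphi\ne1$ have order $m$, and choose $x$ of least positive degree with $\varphi(x)\ne0$. Since $H$ is connected,
$$\Delta x=x\otimes1+1\otimes x+\sum x'\otimes x'',\qquad 0<|x'|,|x''|<|x|.$$
Hence $0=\varphi^{*m}(x)=m\varphi(x)$, so $p$ divides $m$. By Cauchy's theorem, no other prime divides $|G(V)|$. ∎

Connectedness was used only in the last paragraph. Theorem C therefore holds for every unstable Hopf algebra if "finite $p$-groups" is replaced by "finite groups".

## 4. Proof of the Proposition

We construct an ideal $J\subset k\otimes K$ whose points come from maps $K\to H^*V$. Interpolation then writes $x$ as an element of $k\otimes L$ plus an element of $J$. Finally, one operation kills the second summand and takes $x$ to a power of $x$.

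### 4.1. Milnor's formula

Put $\epsilon=|u|$, so $\epsilon=1$ for $p=2$ and $\epsilon=2$ otherwise. For $p$ odd, let $\Lambda$ be the exterior algebra over $k$ on countably many odd generators, and let $\Lambda^1$ be their $k$-span. For $p=2$, put $\Lambda=k$ and $\Lambda^1=0$, and ignore $\alpha$, $\tau$ and $E$ below.

A *substitution* is a triple $\sigma=(c,\tau,a)$, consisting of $c\in k$ and two additive polynomials
$$\tau(X)=\sum_{i\ge0}\tau_iX^{p^i},\qquad a(X)=\sum_{i\ge0}a_iX^{p^i},$$
with $\tau_i\in\Lambda^1$, $a_i\in k$ and $a_0=c^\epsilon$. It stands for the $\Lambda$-algebra endomorphism
$$\alpha\mapsto c\alpha+\tau(u),\qquad u\mapsto a(u)$$
of $\Lambda\otimes H^*\mathbb F$. Substitutions form a monoid under composition:
$$(c,\tau,a)(c',\tau',a')=(cc',\ c'\tau+\tau'\circ a,\ a'\circ a).$$

**Milnor's formula.** *This action extends to a natural action on $\Lambda\otimes K$ by $\Lambda$-algebra endomorphisms, for all unstable algebras $K$. For $y\in K^n$,*
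$$\sigma y=\sum\pm\,c^{r_0}\prod_{i\in E}\tau_i\prod_{i\ge1}a_i^{r_i}\ Q^EP^Ry.\tag{2}$$
*Here $Q^EP^R$, with $R=(r_1,r_2,\dots)$, denotes the Milnor basis, and the sum is over $r_0\ge0$, $E$, $R$ satisfying*
$$r_0+|E|+\epsilon\sum_{i\ge1}r_i=n.$$
*The signs depend only on $n,E,R$. The other Milnor basis elements vanish on $K^n$.*

This is Milnor's coaction [Mi] evaluated at $\sigma$, together with the Cartan formula and instability [Kr]. For the coaction with the variable $c$, see [P2, Theorem 1 and §§3–4], or [BJ] for $p=2$.

We record two immediate consequences.

**Degrees.** The class $Q^EP^Ry$ in (2) has degree
$$r_0+2\sum_{i\in E}p^i+\epsilon\sum_{i\ge1}r_ip^i.\tag{3}$$
This is a sum of at most $2n$ powers of $p$. These include $p^i$ if $\tau_i$ or $a_i$ occurs in the monomial, and they include $1$ if $c$ occurs.

**Frobenius.** The substitution $f=(0,0,X^p)$ satisfies $fy=y^p$ for homogeneous $y\in K$, by the axiom on the top Steenrod power.

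### 4.2. The ideal $J$

Fix $x\in K^n$ and choose $q=p^s>n$ with $s\ge1$. Put $K'=k\otimes K$ and $L'=k\otimes L$.

Write $(c,\tau,a)\sim(c',\tau',a')$ if $a-a'$ and $\tau-\tau'$ vanish on $\mathbb F_q$. Since $X^{p^{i+s}}-X^{p^i}=(X^q-X)^{p^i}$, every additive polynomial has the form
$$b\circ(X^q-X)+r,\qquad b,r\text{ additive},\quad\deg r<q.\tag{4}$$
It vanishes on $\mathbb F_q$ exactly when $r=0$. In particular, every substitution is equivalent to one whose polynomials have degree less than $q$.

Expand elements of $\Lambda\otimes K$ in the monomial basis of $\Lambda$, with coefficients in $K'$. Let $J\subset K'$ be the two-sided, ungraded ideal generated by the coefficients of all the elements
$$\sigma y-\sigma'y,\qquad \sigma\sim\sigma',\quad y\in K\text{ homogeneous}.$$
Let $Z$ be the set of $k$-algebra homomorphisms $K'\to k$ that kill $J$.

### Step 1. Points of $Z$ come from unstable algebra maps

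Take $V$ with $V^*=\mathbb F_q$, and let $w_1,\dots,w_s$ be a basis of $\mathbb F_q$. Define $z_0:k\otimes H^*V\to k$ by $u_j\mapsto w_j$ and $\alpha_j\mapsto0$. Extend $z_0$ and each $z\in Z$ linearly over $\Lambda$. The extensions are ring homomorphisms, because for $p$ odd the classes of odd degree have square zero and so map to zero.

For $h\in\Lambda\otimes H^*V$, the element $z_0(\sigma h)$ is the value of $h$ at
$$u_j=a(w_j),\qquad\alpha_j=\tau(w_j).$$
For additive polynomials of degree less than $q$, passing from the $s$ coefficients to the $s$ values at the $w_j$ is an invertible $k$-linear change of variables. So these values can be prescribed freely. As $k$ is infinite and $\Lambda$ has infinitely many generators,
$$h\text{ is determined by the function }\sigma\mapsto z_0(\sigma h).\tag{5}$$

**Claim.** *For each $z\in Z$ there is $\varphi\in\mathfrak gK(V)$ such that*
$$z_0(\sigma\varphi(y))=z(\sigma y)\qquad\text{for all }\sigma\text{ and all }y\in K.\tag{6}$$

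Let $y$ be homogeneous, and first take $\deg a,\deg\tau<q$. By (3), $z$ kills the terms of (2) in which $\epsilon$ does not divide $r_0$. Thus $z(\sigma y)$ is a polynomial in $a_0,\dots,a_{s-1},\tau_0,\dots,\tau_{s-1}$. It is homogeneous of degree $|y|$ if $a_i$ has degree $\epsilon$ and $\tau_i$ has degree 1.

The change of variables above turns it into a class $\varphi(y)\in k\otimes H^{|y|}V$ satisfying (6) for these $\sigma$. Both sides of (6) depend only on the equivalence class of $\sigma$, so (6) holds for all $\sigma$.

By (5), $\varphi$ is a ring homomorphism. Extend it $\Lambda$-linearly. For any substitutions $\sigma,\rho$,
$$z_0(\sigma\rho\,\varphi(y))=z(\sigma\rho y)=z_0(\sigma\varphi(\rho y)).$$
By (5) again, $\varphi$ commutes with every $\rho$. Comparing coefficients in (2) shows that $\varphi$ is $\mathcal A$-linear.

It remains to show that $\varphi(K)\subset H^*V$. Let $\bar\varphi:K\to k\otimes H^*V$ be $\varphi$ followed by the Frobenius of $k$ on coefficients. For homogeneous $y\in K$,
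$$f\bar\varphi(y)=\varphi(y)^p=\varphi(fy)=f\varphi(y).$$
So $f$ kills the $\mathcal A$-submodule $(\bar\varphi-\varphi)(K)$. But $f$ is injective on $k\otimes S$, so Lemma 1 gives $\bar\varphi=\varphi$. This proves the Claim.

### Step 2. Interpolation: $K'=L'+J$

Taking $\sigma=1$ in (6) recovers $z$ from $\varphi$. Since $\mathfrak gK(V)$ is finite, so is $Z$.

If two points of $Z$ agree on $L$, their maps $\varphi$ agree on $L$, by (5) and (6). By hypothesis these maps are equal, and hence so are the points. Thus $L'$ separates the points of $Z$. By Lagrange interpolation, $L'\to k^Z$ is onto.

Next, $f^s=(0,0,X^q)$ is equivalent to the identity substitution. So $y^q\equiv y\pmod J$ for all homogeneous $y\in K$. For $p$ odd this puts the classes of odd degree in $J$; hence $K'/J$ is commutative. It is a directed union of quotients of rings
$$k[Y_1,\dots,Y_m]/(Y_1^q-Y_1,\dots,Y_m^q-Y_m)\cong k^{q^m}.$$
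It is therefore reduced and integral over $k$. Its prime ideals intersect in zero and all have quotient $k$, so $K'/J\to k^Z$ is injective. It follows that $K'=L'+J$.

### Step 3. Extracting a power of $x$

By Step 2 there is a finite expression
$$x=\ell+\sum_\nu v_\nu\,\delta_\nu\,v'_\nu.\tag{7}$$
Here $\ell\in L'$ and $v_\nu,v'_\nu\in K'$, and each $\delta_\nu$ is a coefficient of some $\sigma y-\sigma'y$ with $\sigma\sim\sigma'$.

For $N\ge1$, put
$$e(X)=X+X^q+\dots+X^{q^N},$$
and also write $e$ for the substitution $(1,0,e)$. It preserves $K'$ and $L'$, and commutes with taking $\Lambda$-coefficients. We apply $e$ to (7) and compare components of degree $nq^N$, for large $N$.

*The left side.* By (3), a term of $ex$ reaches degree $nq^N$ only if its monomial involves no variable except the coefficient of $X^{q^N}$. The component in that degree is therefore $f^{sN}x=x^{q^N}$.

*The right side.* Consider one of the pairs $\sigma=(c,\tau,a)$ and $\sigma'=(c',\tau',a')$ in (7). We have $e\sigma=(c,\tau\circ e,a\circ e)$, and similarly for $\sigma'$. By (4), $a-a'=b\circ(X^q-X)$ for some additive $b$. Since $e(X)^q-e(X)=X^{q^{N+1}}-X$,
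$$a\circ e-a'\circ e=b\big(X^{q^{N+1}}\big)-b(X).$$
The same argument applies to $\tau-\tau'$. So there is a constant $C\ge1$, independent of $N$ and $\nu$, such that the polynomials of $e\sigma$ and $e\sigma'$ have the same coefficients of $X^{p^i}$ whenever $C<p^i<q^{N+1}$.

In $e\sigma y-e\sigma'y$, the terms of (2) involving only these coefficients cancel. Now apply (3) to the three factors of $(ev_\nu)(e\delta_\nu)(ev'_\nu)$. We obtain a constant $D$, independent of $N$ and $\nu$, with the following property:

> Every degree occurring in $e(v_\nu\delta_\nu v'_\nu)$ is a sum of at most $D$ powers of $p$, one of which is at least $q^{N+1}$ or at most $C$.

Choose $N$ with $q^N>Cp^D$. Then no such sum equals $nq^N$.

* If one of the powers is at least $q^{N+1}$, the sum exceeds $nq^N$, because $n<q$.
* Suppose one of the powers is at most $C$. Repeatedly replace $p$ equal powers by the next power. Each step reduces the number of terms, so we reach the base $p$ expansion in fewer than $D$ steps. Its smallest power is at most $Cp^D$. Hence the sum is not divisible by $q^N$.

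Thus $x^{q^N}$ is the component of $e\ell$ in degree $nq^N$. It lies in $L'\cap K=L$. This proves the Proposition and completes the proofs of Theorems A, B and C. ∎

## References

[AW] J. F. Adams and C. W. Wilkerson, *Finite H-spaces and algebras over the Steenrod algebra*, Ann. of Math. 111 (1980), 95–143.

[BJ] T. P. Bisson and A. Joyal, *Q-rings and the homology of the symmetric groups*, Contemp. Math. 202 (1997), 235–286.

[BP] H.-J. Baues and T. Pirashvili, *Quadratic endofunctors of the category of groups*, Adv. Math. 141 (1999), 167–206.

[Ca] G. Carlsson, *G. B. Segal's Burnside ring conjecture for $(\mathbb Z/2)^k$*, Topology 22 (1983), 83–103.

[CS] H. E. A. Campbell and P. S. Selick, *Polynomial algebras over the Steenrod algebra*, Comment. Math. Helv. 65 (1990), 171–180.

[HLS] H.-W. Henn, J. Lannes and L. Schwartz, *The categories of unstable modules and unstable algebras over the Steenrod algebra modulo nilpotent objects*, Amer. J. Math. 115 (1993), 1053–1106.

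[Kr] D. Kraines, *On excess in the Milnor basis*, Bull. London Math. Soc. 3 (1971), 363–365.

[Ku] N. J. Kuhn, *Generic representations of the finite general linear groups and the Steenrod algebra: I*, Amer. J. Math. 116 (1994), 327–360.

[La] J. Lannes, *Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe abélien élémentaire*, Publ. Math. IHÉS 75 (1992), 135–244.

[Mi] J. Milnor, *The Steenrod algebra and its dual*, Ann. of Math. 67 (1958), 150–171.

[P1] G. Powell, *Finite presheaves and $\mathcal A$-finite generation of unstable algebras mod nilpotents*, arXiv:1707.07468.

[P2] G. Powell, *Unstable modules over the Steenrod algebra revisited*, Geom. Topol. Monogr. 11 (2007), 245–288.

[Se] J.-P. Serre, *Sur la dimension cohomologique des groupes profinis*, Topology 3 (1965), 413–420.
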